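\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\II}{\mathbf I}

\title[Spectral gaps and a discrete uncertainty principle]%
{Spectral gaps, Eisenstein series,\\
and a discrete fractal uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the essential spectral gap and the resolvent bound of
Dyatlov and Zahl for convex co-compact hyperbolic surfaces. The transfer
operator, iterated to the scale of the wavelength, is an exponential sum over
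points near the limit set. We bound this sum by an induction on scales for
operator norms, and pass to the resolvent through Eisenstein series. Neither
microlocal analysis nor additive combinatorics is used.
\end{abstract}

\maketitle

\addtocounter{section}{1}
\addcontentsline{toc}{section}{1. Introduction}

Let $M=\Gamma\backslash\HH^2$ be a noncompact convex co-compact hyperbolic
surface, where $\Gamma\subset\mathrm{PSL}(2,\RR)$ is nontrivial. Its
\emph{Selberg zeta function} is the meromorphic continuation of
$$
Z_M(\lambda)=\prod_{\ell}\prod_{k=0}^\infty\big(1-e^{-(s+k)\ell}\big),\qquad
s=\frac12-i\lambda,
$$
where $\ell$ runs over the lengths of the primitive closed geodesics. The limit
set $\Lambda_\Gamma\subset\mathbb S^1$ has dimension $\delta\in[0,1)$ and is
Ahlfors--David regular~\cite{Sullivan}: for some $\mathbf C\geq1$, the
$\delta$-dimensional Hausdorff measure $\mu_\delta$ satisfies
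\begin{equation}\label{e:regular}
\mathbf C^{-1}r^\delta\leq\mu_\delta\big(\Lambda_\Gamma\cap B(y,r)\big)
\leq\mathbf Cr^\delta,\qquad y\in\Lambda_\Gamma,\quad 0<r<2.
\end{equation}
The purpose of this paper is to give an elementary proof of the two main
theorems of Dyatlov--Zahl~\cite[Theorems~1 and~2]{DZa}. The first one concerns
the zeta function.

\begin{theo}\label{t:zeta}
Put
\begin{equation}\label{e:beta}
\beta=\frac38\Big(\frac12-\delta\Big)+\frac{\beta_E}{16},\qquad
\beta_E=\delta\exp\big[-\mathbf K(1-\delta)^{-28}(1+\log^{14}\mathbf C)\big],
\end{equation}
where $\mathbf K$ is a global constant; any $\mathbf K\geq1$ will do. For every
$\varepsilon>0$, only finitely many zeros and poles of $Z_M$ lie in
$\{\Im\lambda>-\beta+\varepsilon\}$.
\end{theo}

The second, stronger, theorem concerns the \emph{scattering resolvent}
$$
R(\lambda)=\Big(-\Delta-\frac14-\lambda^2\Big)^{-1}:
L^2_{\mathrm{comp}}(M)\to H^2_{\mathrm{loc}}(M),
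$$
continued meromorphically from $\{\Im\lambda>0\}$ to $\mathbb C$.

\begin{theo}\label{t:main}
Let $\beta$ be as in~\eqref{e:beta}. For every $\varepsilon>0$ there is $C_0$,
and for every $\chi\in C_0^\infty(M)$ there is then $C$, such that
\begin{equation}\label{e:main}
\|\chi R(\lambda)\chi\|_{L^2\to L^2}\leq
C|\lambda|^{-1-2\min(0,\Im\lambda)+\varepsilon},\qquad
|\lambda|>C_0,\quad\Im\lambda\in[-\beta+\varepsilon,1].
\end{equation}
\end{theo}

We will in fact obtain both theorems with $\beta$ replaced by
\begin{equation}\label{e:beta0}
\beta_0=\frac12-\delta+\varepsilon_0,\qquad
\varepsilon_0=(6\mathbf C)^{-\frac{32}{\delta(1-\delta)}}
\quad(\varepsilon_0=0\text{ if }\delta=0).
\end{equation}

The gap $\frac12-\delta$ goes back to Patterson~\cite{Patterson} and
Sullivan~\cite{Sullivan}. Naud~\cite{Naud} improved it by an unspecified amount,
using the method of Dolgopyat~\cite{Dolgopyat}. The proof in~\cite{DZa} has two
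halves. The first reduces~\eqref{e:main} to a fractal uncertainty principle, by
means of a second microlocal calculus, Fourier integral operators, and Vasy's
estimates at infinity. The second derives that principle from an additive energy
bound, which rests on a Fre\u\i man type theorem.

Both halves have been revisited. Dyatlov--Jin~\cite{DJ} replaced the second by a
version of Dolgopyat's method. They obtained an exponent of the
form~\eqref{e:beta0}, with $\varepsilon_0=(5C_R)^{-160/(\delta(1-\delta))}$ in
terms of their regularity constant $C_R$. See also Backus--Leng--Tao~\cite{BLT}
and, for additive energy, Cladek--Tao~\cite{CT}. Dyatlov--Zworski~\cite{DZw}
replaced the first half by a transfer operator argument. It gives
Theorem~\ref{t:zeta} but not Theorem~\ref{t:main}, and they asked whether their
methods can give resolvent bounds. Deeper uncertainty principles, with larger
gaps, are due to Bourgain--Dyatlov~\cite{BD17,BD18} and recently
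Cohen--Dyatlov~\cite{CD}. As far as we know, the resolvent bounds in all these
gaps rely on the microlocal reduction of~\cite{DZa}.

The closest earlier proofs are thus \cite{DJ} combined with~\cite{DZw} for
Theorem~\ref{t:zeta}, and \cite{DJ} combined with~\cite[Theorem~3]{DZa} for
Theorem~\ref{t:main}. Ours differs from them as follows.
\begin{itemize}
\item The uncertainty principle is applied to the transfer operator itself. The
intertwining operator of~\cite{DZw}, its microlocal inverse, and the frequency
localization of eigenfunctions are not needed.
\item The resolvent bound comes from the same estimate, through a classical
identity for Eisenstein series.
\item The induction on scales is carried out on one operator norm. It needs
neither the weighted $C^1$ spaces of~\cite{DJ} nor an analysis of the cases of
near equality.
\end{itemize}
The results we use without proof are~\eqref{e:regular}, the Schottky description
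of $\Gamma$, and the facts (R1)--(R3) in~\S\ref{s:scattering}; none of them is a
high frequency estimate. We bypass the additive energy theorems of~\cite{DZa}
rather than reprove them, and we do not treat higher dimensions.

\subsection{Spectral gaps via a discrete uncertainty principle}

We work in the upper half-plane, with the limit set realized as a compact set
$\Lambda\subset\RR$ (see~\S\ref{s:schottky}). Write $\Lambda(r)=\Lambda+[-r,r]$.

\begin{defi}\label{d:fup}
The set $\Lambda$ satisfies the \textbf{discrete uncertainty principle} with
exponent $\beta$ if for every compact interval $I$ and every $C_1\geq1$ there is
$C$ such that the following holds for all small $h>0$. If
$Y\subset\Lambda(C_1h)$ is $h/C_1$-separated and $d(Y,I)\geq1/C_1$, then
\begin{equation}\label{e:fup}
\Big\|\sum_{y\in Y}|x-y|^{2i/h}f(y)\Big\|_{L^2_x(I\cap\Lambda(C_1h))}
\leq Ch^\beta\|f\|_{\ell^2(Y)}\qquad\text{for all }f.
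\end{equation}
\end{defi}

\begin{theo}\label{t:reduction}
Suppose that $\Lambda$ satisfies the discrete uncertainty principle with an
exponent $\beta\in(0,\frac12]$. Then~\eqref{e:main} holds for this $\beta$, even
with $\log^5|\lambda|$ in place of the factor $|\lambda|^\varepsilon$.
\end{theo}

Here is the idea. Let $\lambda=h^{-1}-i\nu$. The derivative of a M\"obius map is
$\gamma'(x)=\tau_\gamma(x-y_\gamma)^{-2}$, so an iterate of the transfer operator
has the form
$$
\sum_\gamma\gamma'(x)^su(\gamma x)
=\sum_\gamma|x-y_\gamma|^{2i/h}\cdot
\tau_\gamma^s|x-y_\gamma|^{2\nu-1}u(\gamma x).
$$
Stop the iteration when $\tau_\gamma\asymp h$. The poles $y_\gamma$ then form a
set $Y$ as in Definition~\ref{d:fup}. If $u$ varies on the scale $h$, then
$u(\gamma x)$ varies on the scale~$1$, so it can be treated as a coefficient
$f(y_\gamma)$. Hence the iterate has norm $O(h^{\beta-\nu})$ on $\Lambda(C_1h)$,
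and the transfer operator equation can be solved for $\nu<\beta$. The Eisenstein
series is given by the solution of this equation, and it determines
$R(\lambda)-R(-\lambda)$.

Transfer operators stopped at a given scale come from~\cite{DZw}, where the
relation between $\gamma'$ and the kernel $|x-y|^{2i/h}$ is also pointed out.
Working on an $h$-neighborhood of the limit set is an idea of
Guillop\'e--Lin--Zworski~\cite{GLZ}.

\subsection{The uncertainty principle via Ahlfors--David regularity}

\begin{theo}\label{t:fup}
The set $\Lambda$ satisfies the discrete uncertainty principle with the exponent
$\beta_0$ defined in~\eqref{e:beta0}.
\end{theo}

The Cauchy--Schwarz inequality gives the exponent $\frac12-\delta$. As
in~\cite{DJ}, we improve on it by a fixed factor at each scale, using
cancellation between two separated pieces of $Y$. To find the cancellation we
move $x$ by a measure preserving map. On the sums over the two pieces this
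isometry acts approximately as multiplication by two different phases, so the two
sums cannot be nearly parallel. The error in the approximation is bounded by the
very operator norm on which we are inducting.

\subsection{Structure of the paper}

\begin{itemize}
\item In \S\ref{s:prelim} we collect the background and three elementary
estimates.
\item In \S\ref{s:reduction} we prove Theorem~\ref{t:reduction}.
\item In \S\ref{s:fup} we prove Theorem~\ref{t:fup} and deduce
Theorems~\ref{t:zeta} and~\ref{t:main}.
\end{itemize}
Constants denoted $C$ may change from line to line. They never depend on $h$, on
$\nu$, or on an element of $\Gamma$. We write $a\asymp b$ for
$C^{-1}b\leq a\leq Cb$.

\section{Preliminaries}\label{s:prelim}

\subsection{Schottky groups}\label{s:schottky}

Put $\dot\RR=\RR\cup\{\infty\}$. By Button's theorem
(\cite{Button}, \cite[Theorem~15.3]{Borthwick}), after a conjugation $\Gamma$ has
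the following form. There are a finite alphabet $\mathcal A=\{1,\dots,2p\}$ with
a fixed point free involution $a\mapsto\bar a$, disjoint compact intervals
$I_a\subset\RR$, and elements $\gamma_a\in\Gamma$ such that
$$
\gamma_{\bar a}=\gamma_a^{-1},\qquad
\gamma_a(\dot\RR\setminus I_{\bar a}^\circ)=I_a.
$$
Every $\gamma\neq e$ is uniquely a \emph{reduced} product
$\gamma_{a_1}\cdots\gamma_{a_n}$, meaning that $a_{j+1}\neq\bar a_j$, and then
$\gamma(\dot\RR\setminus I_{\bar a_n}^\circ)\subset I_{a_1}$. Put
$$
\II=\bigsqcup_aI_a,\qquad F=\dot\RR\setminus\II,\qquad
\II_\gamma=\II\setminus I_{\bar a_n}.
$$
The limit set $\Lambda$ lies in $\II$ and meets each $I_a$. The sets $\gamma F$
are disjoint, and up to endpoints $F$ is a fundamental domain for $\Gamma$ on
$\dot\RR\setminus\Lambda$.

Let $\kappa$ be the M\"obius map from the disk model to this one, and let $\mu$
be the pushforward of $|\kappa'|^\delta\mu_\delta|_{\Lambda_\Gamma}$ by $\kappa$.
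On small arcs meeting $\Lambda_\Gamma$ the distortion of $\kappa$ is uniformly
close to~$1$. Thus~\eqref{e:regular} gives, for some $r_0>0$,
\begin{equation}\label{e:mu}
A^{-1}r^\delta\leq\mu([x-r,x+r])\leq Ar^\delta,\qquad
x\in\Lambda,\quad0<r\leq r_0,\quad A:=2\mathbf C.
\end{equation}

For $\gamma\neq e$ put $x_\gamma=\gamma(\infty)\in I_{a_1}$ and
$y_\gamma=\gamma^{-1}(\infty)\in I_{\bar a_n}$. Let $\tau_\gamma=c^{-2}$, where
$c$ is the lower left entry of the matrix of $\gamma$. Then
\begin{equation}\label{e:mobius}
\gamma(x)=x_\gamma-\frac{\tau_\gamma}{x-y_\gamma},\qquad
\gamma'(x)=\frac{\tau_\gamma}{(x-y_\gamma)^2}.
\end{equation}
These formulas give all the distortion estimates that we need; compare
\cite[\S2]{BD17}.

\begin{lemm}\label{l:schottky}
For distinct $\gamma,\tilde\gamma\in\Gamma\setminus\{e\}$ the following hold.
\begin{enumerate}
\item For $x\in\II_\gamma$ we have $|x-y_\gamma|\asymp1$,
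$\gamma'(x)\asymp\tau_\gamma$, and $|\gamma x-x_\gamma|\leq C\tau_\gamma$.
\item We have $d(x_\gamma,\Lambda)\leq C\tau_\gamma$ and
$|x_\gamma-x_{\tilde\gamma}|\geq\tau_\gamma/C$, and the same with $y$ in place
of~$x$. Moreover $\sum_{\gamma\neq e}\tau_\gamma<\infty$.
\item There is a constant $c_0\in(0,\frac12]$ such that
$\tau_{\gamma_a\gamma}\geq c_0\tau_\gamma$ whenever $\gamma_a\gamma$ is reduced.
\end{enumerate}
\end{lemm}

\begin{proof}
Part~(1) follows from~\eqref{e:mobius}, since $y_\gamma\in I_{\bar a_n}$. Taking
$x\in\Lambda\cap\II_\gamma$ gives $d(x_\gamma,\Lambda)\leq C\tau_\gamma$. The set
$F$ contains $\infty$ and all $x$ with $|x-y_\gamma|>\operatorname{diam}\II$. So
$\gamma F$ contains the open interval of radius
$\tau_\gamma/\operatorname{diam}\II$ about $x_\gamma$. These intervals are
disjoint subsets of $\II$, which gives the separation and the summability. For
the points $y_\gamma$ use that $y_\gamma=x_{\gamma^{-1}}$ and
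$\tau_\gamma=\tau_{\gamma^{-1}}$. Part~(3) follows from~(1) and the chain rule at
a point of $\II_\gamma$.
\end{proof}

\subsection{Scattering resolvent}\label{s:scattering}

For $z\in\HH^2$ and $x\in\RR$ let $P(z,x)=\Im z/|z-x|^2$ be the Poisson kernel.
It satisfies $P(\gamma^{-1}z,x)=\gamma'(x)P(z,\gamma x)$. For $\Re s>1$ and
$x\in\RR\setminus\Lambda$, the \emph{Eisenstein series} is
\begin{equation}\label{e:eis}
E(s;z,x)=\sum_{\gamma\in\Gamma}P(\gamma z,x)^s
=\sum_{\gamma\in\Gamma}\gamma'(x)^sP(z,\gamma x)^s.
\end{equation}
We use the fundamental domain $\mathcal F=\gamma_1F\subset I_1$, which has the
advantage over $F$ of being bounded. Put
$$
E_sf(x)=\int_ME(s;z,x)f(z)\,dz,\qquad x\in\mathcal F,\quad
f\in L^2_{\mathrm{comp}}(M),
$$
where $dz$ is hyperbolic area. We quote three standard facts. As before,
$s=\frac12-i\lambda$.
\begin{itemize}
\item[(R1)] The resolvent $R(\lambda)$ is meromorphic in $\mathbb C$ and has no
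poles on $\RR\setminus\{0\}$ \cite[Chapters~6 and~7]{Borthwick}.
\item[(R2)] The family $E_s:L^2_{\mathrm{comp}}(M)\to L^2(\mathcal F)$ continues
meromorphically to $\mathbb C$, and with $E_s^t$ denoting the transpose,
\begin{equation}\label{e:stone}
R(\lambda)-R(-\lambda)=\frac{\cot\pi s}{2\pi}\,E_s^tE_{1-s}.
\end{equation}
\item[(R3)] The function $Z_M$ is meromorphic in $\mathbb C$, and its zeros and
poles off the imaginary axis are poles of $R(\lambda)$
(\cite{PP}, \cite[Chapter~10]{Borthwick}).
\end{itemize}
The identity~\eqref{e:stone} is a consequence of Green's formula; see
\cite[Chapter~7]{Borthwick} and~\cite{GN}. It is usually written with the factor
$1-2s$ and with $E$ replaced by the boundary value of the resolvent kernel. That
boundary value is $c(s)E$, where $c(s)=\Gamma(s)/(2\sqrt\pi\,\Gamma(s+\frac12))$,
and $(1-2s)c(s)c(1-s)=\cot(\pi s)/2\pi$.

We will also use the spectral theorem, in the form
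\begin{equation}\label{e:spectral}
\|R(\lambda)\|_{L^2\to L^2}\leq\frac1{|\Im\lambda^2|}
=\frac1{2|\Re\lambda|\Im\lambda},\qquad\Im\lambda>0.
\end{equation}

\subsection{Oscillatory sums and integrals}

Below, $I$ is a fixed compact interval and $0<h\leq\frac12$. The first lemma
allows the coefficients in~\eqref{e:fup} to depend on $x$.

\begin{lemm}\label{l:freeze}
Let $X\subset I$ and let $(Y,m)$ be a finite measure space. Suppose that a
bounded kernel $K(x,y)$ defines an operator $K:L^2(Y)\to L^2(X)$ of norm $N$.
Then
$$
\Big\|\int_YK(x,y)b(x,y)\,dm(y)\Big\|_{L^2(X)}\leq CN\|b\|_{H^1(I;L^2(Y))},
$$
where $C$ depends only on $I$.
\end{lemm}

\begin{proof}
Let $x_0$ be the left endpoint of $I$. The function to be estimated equals
$$
K[b(x_0,\cdot)](x)+\int_I\mathbf 1_{t<x}\,K[\partial_tb(t,\cdot)](x)\,dt.
$$
By Minkowski's inequality its norm is at most
$N\big(\|b(x_0,\cdot)\|+\int_I\|\partial_tb(t,\cdot)\|\,dt\big)$.
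\end{proof}

The second is an almost orthogonality estimate of large sieve type.

\begin{lemm}\label{l:sieve}
Let $h\leq\tau$, and let $Y$ be a $\tau/C_1$-separated set such that
$C_1^{-1}\leq|x-y|\leq C_1$ on $I\times Y$. For $b_y\in H^1(I)$ put
$n_y^2=\|b_y\|_{L^2(I)}^2+\|(h/\tau)b_y'\|_{L^2(I)}^2$. Then
$$
\Big\|\sum_{y\in Y}|x-y|^{2i/h}b_y(x)\Big\|_{L^2(I)}^2
\leq C\log(1/h)\sum_{y\in Y}n_y^2.
$$
\end{lemm}

\begin{proof}
For $y\neq\tilde y$, the phase $\psi(x)=2\log|x-y|-2\log|x-\tilde y|$ has
derivative $2(y-\tilde y)/((x-y)(x-\tilde y))$. One integration by parts gives
$$
\Big|\int_Ie^{i\psi/h}b_y\overline{b_{\tilde y}}\,dx\Big|
\leq\frac{Ch}{|y-\tilde y|}\|b_y\overline{b_{\tilde y}}\|_{W^{1,1}(I)}
\leq\frac{C\tau}{|y-\tilde y|}\,n_yn_{\tilde y}.
$$
By the separation, $\sum_{\tilde y\neq y}\tau/|y-\tilde y|\leq C\log(1/h)$. Now
expand the square and use $2n_yn_{\tilde y}\leq n_y^2+n_{\tilde y}^2$.
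\end{proof}

The third is the usual $L^2$ bound for the Poisson transform. For $X\subset\II$
we write
$$
\|u\|_{H^1_h(X)}^2=\int_X|u|^2+|hu'|^2\,dx.
$$

\begin{lemm}\label{l:poisson}
Let $s=\frac12-\nu-i/h$ with $|\nu|\leq1$, and let $f\in L^2(\HH^2)$ be supported
in a fixed compact set. Then $v(x)=\int P(z,x)^sf(z)\,dz$ satisfies
$\|v\|_{H^1_h(\II)}\leq Ch^{1/2}\|f\|_{L^2}$.
\end{lemm}

\begin{proof}
Absorb the factor $(\Im z)^s$ into $f$. Then both $v$ and $hv'$ have the form
$$
\mathcal Tf(x)=\int|z-x|^{2i/h}q(z,x)f(z)\,dz,
$$
where $q$ has fixed compact support in $z\in\HH^2$ and uniformly bounded
derivatives. The kernel of $\mathcal T\mathcal T^*$ is
$$
\int e^{i(x-\tilde x)\psi/h}q(z,x)\overline{q(z,\tilde x)}\,dz,\qquad
\psi=2\,\frac{\log|z-x|-\log|z-\tilde x|}{x-\tilde x}.
$$
The function $\psi$ is smooth in $(z,x,\tilde x)$, and its Euclidean gradient in
$z$ has length $2/(|z-x||z-\tilde x|)\asymp1$. Two integrations by parts bound
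the kernel by $C(1+|x-\tilde x|/h)^{-2}$. Schur's test gives
$\|\mathcal T\mathcal T^*\|\leq Ch$.
\end{proof}

\section{Reduction to the uncertainty principle}\label{s:reduction}

In this section we prove Theorem~\ref{t:reduction}. Assume that
Definition~\ref{d:fup} holds with an exponent $\beta\in(0,\frac12]$. Decreasing
$\varepsilon$ if necessary, we take $0<\varepsilon<\beta$, and we write
\begin{equation}\label{e:range}
\lambda=h^{-1}-i\nu,\qquad s=\frac12-\nu-\frac ih,\qquad
-1\leq\nu\leq\beta-\varepsilon,\qquad\nu^+=\max(0,\nu).
\end{equation}
Throughout, $h<h_0$, where $h_0$ is small depending on $\Gamma,\beta,\varepsilon$
but not on $\chi$.

\subsection{Transfer operators}

On $H^1(\II)$ define $T_e=1$ and, for $\gamma\neq e$,
$$
T_\gamma u(x)=\mathbf 1_{\II_\gamma}(x)\,\gamma'(x)^su(\gamma x).
$$
For a finite set $G\subset\Gamma$ put $T_G=\sum_{\gamma\in G}T_\gamma$. The
\emph{transfer operator} is $\mathcal L_s=\sum_aT_{\gamma_a}$; it is an entire
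function of $s$. By the chain rule,
\begin{equation}\label{e:compose}
T_\gamma T_{\gamma_a}=
\begin{cases}T_{\gamma_a\gamma}&\text{if $\gamma_a\gamma$ is reduced,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
For fixed $s$, Lemma~\ref{l:schottky}(1) gives
$\|T_\gamma\|\leq C(s)\tau_\gamma^{\Re s-1/2}$. Since $\sum\tau_\gamma<\infty$,
we have a norm convergent series
\begin{equation}\label{e:neumann}
(1-\mathcal L_s)^{-1}=\sum_{\gamma\in\Gamma}T_\gamma,\qquad\Re s\geq\frac32.
\end{equation}

Fix $C_1$ large compared to the constants in Lemma~\ref{l:schottky}, and put
$X_\tau=\II\cap\Lambda(C_1\tau)$. The next lemma is the only place where the
uncertainty principle enters.

\begin{lemm}\label{l:one-scale}
Let $\tau\geq h$ and
$G\subset\{\gamma\neq e\mid c_0\tau<\tau_\gamma\leq\tau\}$. Then
\begin{align}
\label{e:global}
\|T_Gu\|_{H^1_h(\II)}&\leq C\tau^{-\nu}\log^{1/2}(1/h)\,\|u\|_{H^1_h(X_\tau)},\\
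\label{e:local}
\|T_Gu\|_{H^1_h(X_h)}&\leq Ch^{\beta-\nu}\|u\|_{H^1_h(X_h)}
\qquad\text{if }\tau=h.
\end{align}
\end{lemm}

\begin{proof}
We work on one interval $I=I_a$ and discard the $\gamma$ with
$I\not\subset\II_\gamma$. We may assume that $G$ is nonempty, so that
$\tau\leq C$. By Lemma~\ref{l:schottky}, the points $y_\gamma$ are
$\tau/C_1$-separated, lie in $\Lambda(C_1\tau)$, and stay a fixed distance from
$I$. In particular $\#G\leq C/\tau$. By the same lemma the intervals $\gamma I$
lie in $X_\tau$ and have bounded overlap. Therefore
\begin{equation}\label{e:overlap}
\sum_{\gamma\in G}m_\gamma^2\leq C\|u\|_{H^1_h(X_\tau)}^2,\qquad
m_\gamma:=\|u\|_{H^1_h(\gamma I)}.
\end{equation}
By~\eqref{e:mobius} we have on $I$
\begin{align*}
T_\gamma u&=|x-y_\gamma|^{2i/h}b_\gamma,&
b_\gamma&:=\tau_\gamma^s|x-y_\gamma|^{2\nu-1}\,u\circ\gamma,\\
h(T_\gamma u)'&=|x-y_\gamma|^{2i/h}\tilde b_\gamma+\gamma'\,T_\gamma(hu'),&
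\tilde b_\gamma&:=-2hs(x-y_\gamma)^{-1}b_\gamma.
\end{align*}
Here $|\tau_\gamma^s|\asymp\tau^{1/2-\nu}$, $\gamma'\asymp\tau$, and
$|hs|\leq C$. Changing variables from $x$ to $\gamma x$, we get
\begin{equation}\label{e:coefficients}
\|b_\gamma\|_{L^2(I)}+\|(h/\tau)b_\gamma'\|_{L^2(I)}\leq C\tau^{-\nu}m_\gamma,
\end{equation}
and the same bound for $\tilde b_\gamma$. The remaining terms are handled by the
same change of variables and the Cauchy--Schwarz inequality:
$$
\sum_{\gamma\in G}\|\gamma'\,T_\gamma(hu')\|_{L^2(I)}
\leq C\tau^{1-\nu}\sum_{\gamma\in G}m_\gamma
\leq C\tau^{1/2-\nu}\|u\|_{H^1_h(X_\tau)}.
$$
This is acceptable in both estimates, because $\beta\leq\frac12$.

It remains to bound the sums of $|x-y_\gamma|^{2i/h}b_\gamma$ and of
$|x-y_\gamma|^{2i/h}\tilde b_\gamma$. For~\eqref{e:global} apply
Lemma~\ref{l:sieve}. For~\eqref{e:local}, where $h/\tau=1$, apply
Lemma~\ref{l:freeze} with $X=I\cap X_h$ and counting measure on
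$Y=\{y_\gamma\}$; then $N\leq Ch^\beta$ by~\eqref{e:fup}. In both cases we
conclude by~\eqref{e:coefficients} and~\eqref{e:overlap}.
\end{proof}

\begin{lemm}\label{l:invert}
In the range~\eqref{e:range}, the operator $1-\mathcal L_s$ is invertible on
$H^1(\II)$, and
\begin{equation}\label{e:invert}
\|(1-\mathcal L_s)^{-1}\|_{H^1_h(\II)\to H^1_h(\II)}
\leq Ch^{-2\nu^+}\log^2(1/h).
\end{equation}
\end{lemm}

\begin{proof}
Let $W$ consist of $e$ and of the reduced products
$\gamma_{a_1}\cdots\gamma_{a_n}$ all of whose tails
$\gamma=\gamma_{a_j}\cdots\gamma_{a_n}$, $1\leq j\leq n$, have $\tau_\gamma>h$.
This set is finite, and for small $h$ it contains the generators. Let $V$ be the
set of reduced products $\gamma_a\gamma\notin W$ with $\gamma\in W$. By
Lemma~\ref{l:schottky}(3), $c_0h<\tau_\gamma\leq h$ for $\gamma\in V$.
By~\eqref{e:compose} we have $T_W\mathcal L_s=T_{W\setminus\{e\}}+T_V$, that is
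\begin{equation}\label{e:factor}
T_W(1-\mathcal L_s)=1-T_V.
\end{equation}
(For factorizations of this kind see Soares~\cite[\S2.4]{Soares}.) Split
$W\setminus\{e\}$ into $O(\log(1/h))$ classes according to the dyadic size of
$\tau_\gamma$, and apply~\eqref{e:global} to each class. This gives
$$
\|T_W\|_{H^1_h(\II)\to H^1_h(\II)}\leq Ch^{-\nu^+}\log^{3/2}(1/h).
$$

Let $(1-\mathcal L_s)u=v$, so that $u=T_Vu+T_Wv$. Estimate this identity first on
$X_h$ by~\eqref{e:local}, and then on $\II$ by~\eqref{e:global}. Since
$Ch^{\beta-\nu}\leq Ch^\varepsilon\leq\frac12$, we obtain
\begin{align*}
\|u\|_{H^1_h(X_h)}&\leq2\|T_Wv\|_{H^1_h(\II)},\\
\|u\|_{H^1_h(\II)}&\leq Ch^{-\nu}\log^{1/2}(1/h)\|u\|_{H^1_h(X_h)}
+\|T_Wv\|_{H^1_h(\II)}\\
&\leq Ch^{-2\nu^+}\log^2(1/h)\|v\|_{H^1_h(\II)}.
\end{align*}
For fixed $h$, the operators $1-\mathcal L_s$ are thus bounded below uniformly in
$\nu\in[-1,\beta-\varepsilon]$. They depend continuously on $\nu$, and the one
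with $\nu=-1$ is invertible by~\eqref{e:neumann}. By the method of continuity
they are all invertible.
\end{proof}

\subsection{Eisenstein series}

\begin{lemm}\label{l:eis}
In the range~\eqref{e:range}, for each $\chi\in C_0^\infty(M)$,
$$
\|E_s\chi\|_{L^2(M)\to L^2(\mathcal F)}\leq Ch^{1/2-2\nu^+}\log^2(1/h).
$$
The same bound holds for $E_{\bar s}\chi$.
\end{lemm}

\begin{proof}
Given $f\in L^2(M)$, let $\tilde f$ be the lift of $\chi f$ to a fundamental
domain in $\HH^2$, extended by zero. It is supported in a fixed compact set. Put
$$
v(x)=\int P(z,x)^s\tilde f(z)\,dz,\qquad u=(1-\mathcal L_s)^{-1}(v|_{\II}).
$$
Suppose first that $\Re s>\frac32$. Group the terms of the series according to
the last letter of $\gamma$ and use~\eqref{e:neumann}. For $x\in F\cap\RR$ this
gives
$$
\sum_{\gamma\in\Gamma}\gamma'(x)^sv(\gamma x)
=v(x)+\sum_a\gamma_a'(x)^su(\gamma_ax).
$$
By~\eqref{e:eis}, the left side is the pairing of $E(s;\cdot,x)$ with $\chi f$.
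Now move to $\mathcal F=\gamma_1F$, using
$E(s;z,x)=(\gamma_1^{-1})'(x)^sE(s;z,\gamma_1^{-1}x)$. With
$g_a=\gamma_a\gamma_1^{-1}$ we get
\begin{equation}\label{e:eis-formula}
E_s\chi f(x)=\int P(\gamma_1z,x)^s\tilde f(z)\,dz+\sum_ag_a'(x)^su(g_ax),
\qquad x\in\mathcal F.
\end{equation}
Each $g_a$ maps the compact set $\overline{\mathcal F}\subset I_1$ into $I_a$, so
$g_a'\asymp1$ on $\mathcal F$.

By~\eqref{e:neumann} and Lemma~\ref{l:invert}, the right side
of~\eqref{e:eis-formula} is a holomorphic $L^2(\mathcal F)$-valued function of
$s$ near the connected set
$\{\Re s\geq\frac12-\beta+\varepsilon,\ \Im s<-1/h_0\}$.
So~\eqref{e:eis-formula} holds on this set. In the range~\eqref{e:range}, the
first term is bounded by Lemma~\ref{l:poisson}, and the others by
Lemma~\ref{l:poisson} and~\eqref{e:invert}. The last assertion follows by complex
conjugation.
\end{proof}

\subsection{The resolvent bound}

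\begin{proof}[Proof of Theorem~\ref{t:reduction}]
Since $R(\lambda)^*=R(-\bar\lambda)$, it is enough to consider $\lambda$ as
in~\eqref{e:range}. We first show that
\begin{equation}\label{e:off-axis}
\|\chi R(\lambda)\chi\|\leq C|\nu|^{-1}h^{1-2\nu^+}\log^4(1/h),\qquad\nu\neq0.
\end{equation}
For $\nu<0$ this follows from~\eqref{e:spectral}. For $\nu>0$ we
use~\eqref{e:stone}. There $\cot\pi s$ is bounded, and
$\|R(-\lambda)\|\leq h/(2\nu)$ by~\eqref{e:spectral}. Apply Lemma~\ref{l:eis} to
$s$, and also to $1-\bar s=\frac12+\nu-i/h$. This gives
$$
\|\chi E_s^t\|\leq Ch^{1/2-2\nu}\log^2(1/h),\qquad
\|E_{1-s}\chi\|\leq Ch^{1/2}\log^2(1/h),
$$
and~\eqref{e:off-axis} follows. By~\eqref{e:off-axis} and (R1), $R(\lambda)$ has
no poles in the range~\eqref{e:range}.

Put $r=1/\log(1/h)$. If $|\nu|\geq r$, then~\eqref{e:off-axis} is the required
bound. For $|\nu|<r$ we use a standard device and apply the maximum principle to
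$$
Q(\zeta)=\big((\zeta-h^{-1})^2-r^2\big)\chi R(\zeta)\chi,\qquad
|\zeta-h^{-1}|\leq r.
$$
On the boundary circle the scalar factor has modulus $2r|\Im\zeta|$. Since
$h^{-2r}=e^2$, the bound~\eqref{e:off-axis} gives $\|Q\|\leq Crh\log^4(1/h)$ on
the circle, and hence in the disk. At $\zeta=\lambda$ the scalar factor has
modulus $\nu^2+r^2\geq r^2$. Thus $\|\chi R(\lambda)\chi\|\leq Ch\log^5(1/h)$.
\end{proof}

\noindent\textbf{Remark.} The fractal uncertainty principle
of~\cite[Definition~1.1]{DZa} with exponent $\beta$ implies
Definition~\ref{d:fup} with every exponent $\beta'<\beta$. Indeed, passing from
the circle to the line multiplies the kernel $|x-y|^{2i/h}$ by unimodular
functions of $x$ and of $y$. So this kernel has norm $O(h^{1/2+\beta'})$ from
$L^2(Y(h/2C_1))$ to $L^2(I\cap\Lambda(C_1h))$. The sum in~\eqref{e:fup} equals
$\int|x-w|^{2i/h}b(x,w)\,dw$, where
$$
b(x,w)=\frac{C_1}h\,f(y)\Big|\frac{x-y}{x-w}\Big|^{2i/h}\qquad
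\text{for }|w-y|<\frac h{2C_1},\quad y\in Y.
$$
Since $\|b\|_{H^1(I;L^2)}\leq Ch^{-1/2}\|f\|$, Lemma~\ref{l:freeze}
gives~\eqref{e:fup}. Thus Theorem~\ref{t:reduction} contains the two-dimensional
case of~\cite[Theorem~3]{DZa}, and it can be combined with the uncertainty
principles of~\cite{BD17,BD18,CD}. We do not use this below.

\section{Fractal uncertainty principle}\label{s:fup}

We now prove Theorem~\ref{t:fup}, using only~\eqref{e:mu}. If $\delta=0$, then
$\Lambda$ is finite. In that case $\#Y\leq C$ and $\Lambda(C_1h)$ has length at
most $Ch$, so~\eqref{e:fup} holds with exponent $\frac12$. Assume from now on
that $\delta>0$, and put
\begin{equation}\label{e:L}
L=(6\mathbf C)^{\frac2{\delta(1-\delta)}},\qquad\text{so that}\quad
\varepsilon_0=L^{-16},\quad L\geq6^8,\quad
\min(L^\delta,L^{1-\delta})\geq9A^2.
\end{equation}

\subsection{Discretization}

An \emph{$r$-block} is a connected component of $\Lambda(r)$. For $r'\leq r$,
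each $r'$-block lies in exactly one $r$-block. The blocks play the role of the
trees in~\cite[\S6.4]{DZa} and~\cite[\S2.1]{DJ}, and the size bounds below are
proved as they are there.

\begin{lemm}\label{l:blocks}
Let $r\leq r_0/(2L)$ and let $J$ be an $r$-block. Then
\begin{equation}\label{e:block}
|J|\leq Lr,\qquad A^{-1}r^\delta\leq\mu(J)\leq A(Lr)^\delta.
\end{equation}
Moreover, there is a measure preserving map $x\mapsto x^*$ of $(J,\mu)$ to itself
such that
\begin{equation}\label{e:swap}
r/L\leq|x-x^*|\leq Lr\qquad\text{for $\mu$-almost every }x\in J.
\end{equation}
\end{lemm}

\begin{proof}
By~\eqref{e:mu}, an interval of length $\ell\leq r_0$ has measure at most
$A\ell^\delta$. Suppose that $J$ contains an interval $J'$ of length $Lr$. For
$x\in J'$, the interval $[x-2r,x+2r]$ contains an interval of radius $r$ centered
on $\Lambda$. Hence
$$
Lr\cdot A^{-1}r^\delta\leq\int_{J'}\mu([x-2r,x+2r])\,dx\leq4r\cdot A(2Lr)^\delta.
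$$
This gives $L^{1-\delta}\leq8A^2$, contrary to~\eqref{e:L}. So $|J|\leq Lr$. The
bounds on $\mu(J)$ follow, since $J$ contains an interval of radius $r$ centered
on $\Lambda$.

The measure $\mu$ has no atoms. Its normalized distribution function therefore
identifies $(J,\mu/\mu(J))$ with $\RR/\mathbb Z$, up to null sets. Let
$x\mapsto x^*$ correspond to rotation by~$\frac12$. The interval between $x$ and
$x^*$ has measure $\mu(J)/2$, so $A|x-x^*|^\delta\geq r^\delta/(2A)$. Together
with~\eqref{e:L} and $|J|\leq Lr$, this gives~\eqref{e:swap}.
\end{proof}

\subsection{The gain at one scale}\label{s:gain}

Fix $r_1\leq r_0/(2L)$, two $r_1$-blocks $I_0,J_0$, and a finite set
$Y\subset J_0$. Let $\varphi$ be a smooth real function such that, for some
$k>0$,
\begin{equation}\label{e:phase}
k\leq\partial_x\partial_y\varphi\leq2k\qquad\text{on }I_0\times J_0.
\end{equation}
For $J\subset J_0$, let $N(J)$ be the norm of the operator
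$$
\mathcal B_J:\ell^2(Y\cap J)\to L^2(I_0,\mu),\qquad
\mathcal B_Jf(x)=\sum_{y\in Y\cap J}e^{i\varphi(x,y)}f(y).
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:subadd}
N(J\sqcup J')^2\leq N(J)^2+N(J')^2.
\end{equation}

\begin{lemm}\label{l:gain}
Let $r\leq r_1$ satisfy $\rho:=(kL^2r)^{-1}\leq r_1$. Put $r'=L^{-5}r$ and assume
that $Y\subset\Lambda(r')$. Let $J\subset J_0$ be an $r$-block and let $D>0$. If
$N(J')^2\leq D\mu(J')$ for all $r'$-blocks $J'\subset J$, then
$$
N(J)^2\leq(1-L^{-15})D\mu(J).
$$
\end{lemm}

\begin{proof}
By~\eqref{e:swap} there are $y_1,y_2\in\Lambda\cap J$ with
$r/L\leq|y_1-y_2|\leq Lr$. Let $J_1,J_2$ be the $r'$-blocks containing them.
These have length at most $L^{-4}r$, so they are distinct. Put
$N_j^2=D\mu(J_j)$. We claim that for all $f_j\in\ell^2(Y\cap J_j)$,
\begin{equation}\label{e:angle}
\Re\langle\mathcal B_{J_1}f_1,\mathcal B_{J_2}f_2\rangle
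\leq(1-L^{-9})N_1N_2\|f_1\|\,\|f_2\|.
\end{equation}
We may assume that $\|f_j\|=1$. Then the functions
$u_j=\mathcal B_{J_j}f_j/N_j$ have norm at most~$1$ in $L^2(I_0,\mu)$.

Define $x\mapsto x^*$ on $I_0$ by applying Lemma~\ref{l:blocks} to each
$\rho$-block in $I_0$. Then $Uu(x)=u(x^*)$ is an isometry of $L^2(I_0,\mu)$. Put
$$
\theta(x,y)=\varphi(x^*,y)-\varphi(x,y),\qquad\omega_j(x)=e^{i\theta(x,y_j)}.
$$
By~\eqref{e:swap}, \eqref{e:phase}, and the choice of $\rho$, for almost every
$x$ we have
\begin{equation}\label{e:theta}
\frac1{L^3r}\leq|\partial_y\theta(x,y)|\leq\frac2{Lr},\qquad y\in J_0.
\end{equation}
Hence $L^{-4}\leq|\theta(x,y_1)-\theta(x,y_2)|\leq2$, and so
\begin{equation}\label{e:differ}
|\omega_1-\omega_2|\geq\tfrac12L^{-4}.
\end{equation}

Next we compare $Uu_j$ with $\omega_ju_j$. Let $\sigma_w(y)$ be $1$ if
$y_j<w<y$, be $-1$ if $y<w<y_j$, and be $0$ otherwise. Writing
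$e^{i\theta(x,y)}-e^{i\theta(x,y_j)}$ as the integral of its derivative, we find
$$
(Uu_j-\omega_ju_j)(x)=\frac1{N_j}\int_{J_j}
\big(\partial_we^{i\theta(x,w)}\big)\,\mathcal B_{J_j}(\sigma_wf_j)(x)\,dw.
$$
The hypothesis gives $\|\mathcal B_{J_j}(\sigma_wf_j)\|\leq N_j$ for every $w$.
By Minkowski's inequality and~\eqref{e:theta},
\begin{equation}\label{e:eigen}
\|Uu_j-\omega_ju_j\|\leq\frac2{Lr}|J_j|\leq2L^{-5}.
\end{equation}
Now use the identity
$$
(\omega_1-\omega_2)u_1
=(\omega_1u_1-Uu_1)+(Uu_2-\omega_2u_2)+(U-\omega_2)(u_1-u_2).
$$
Together with~\eqref{e:differ} and~\eqref{e:eigen} it gives
$$
\tfrac12L^{-4}\|u_1\|\leq4L^{-5}+2\|u_1-u_2\|.
$$
If~\eqref{e:angle} failed, we would have $\|u_1\|>\frac12$ and
$\|u_1-u_2\|^2<2L^{-9}$. Then $\frac14<4L^{-1}+3L^{-1/2}$, which is false for
$L\geq6^8$. This proves~\eqref{e:angle}.

By~\eqref{e:angle}, for arbitrary $f_1,f_2$ the quantity
$\|\mathcal B_{J_1}f_1+\mathcal B_{J_2}f_2\|^2$ is at most
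$$
(1-L^{-9})\big(N_1\|f_1\|+N_2\|f_2\|\big)^2
+L^{-9}\big(N_1^2\|f_1\|^2+N_2^2\|f_2\|^2\big).
$$
By the Cauchy--Schwarz inequality it follows that
$$
N(J_1\sqcup J_2)^2\leq N_1^2+N_2^2-L^{-9}\min(N_1^2,N_2^2).
$$
Add the other $r'$-blocks in $J$ using~\eqref{e:subadd}. We get
$$
N(J)^2\leq D\mu(J)-L^{-9}D\min_j\mu(J_j).
$$
Finally, \eqref{e:block} and~\eqref{e:L} give
$\mu(J_j)/\mu(J)\geq A^{-2}L^{-6\delta}\geq L^{-6}$.
\end{proof}

\subsection{Induction on scales}

\begin{proof}[Proof of Theorem~\ref{t:fup}]
Let $I,C_1,Y$ be as in Definition~\ref{d:fup}, and let $S(x)$ be the sum
in~\eqref{e:fup}. Fix a small $r_1$, independent of $h$, and let $2C_1h\leq r_1$.
There are finitely many $r_1$-blocks. So we may assume that $Y$ is a nonempty
subset of one block $J_0$, and it is enough to estimate $S$ on
$I_0\cap\Lambda(C_1h)$ for one block $I_0$ which meets $I$.

For $|t|\leq2C_1h$ consider
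$$
\varphi(x,y)=\frac2h\log|x+t-y|,\qquad
\partial_x\partial_y\varphi=\frac2{h(x+t-y)^2}.
$$
The blocks $I_0,J_0$ have length at most $Lr_1$, and $d(Y,I)\geq1/C_1$. So if
$r_1$ is small enough, then~\eqref{e:phase} holds with some $k\asymp1/h$,
uniformly in $t$. Fix $C_2\geq C_1$ so large that $(kL^2C_2h)^{-1}\leq r_1$.

By~\eqref{e:block}, each $C_2h$-block $J\subset J_0$ contains a bounded number of
points of $Y$. Therefore
$$
N(J)^2\leq C\leq Ch^{-\delta}\mu(J).
$$
Apply Lemma~\ref{l:gain} successively with $r=L^{5j}C_2h$ for $j=1,\dots,n$,
where $n$ is the largest integer with $L^{5n}C_2h\leq r_1$. Then add up the
blocks of the last scale by~\eqref{e:subadd}. Since
$n\geq\log(1/h)/(5\log L)-C$ and $10\log L\leq L$, we obtain
$$
N(J_0)^2\leq Ch^{-\delta}(1-L^{-15})^n\leq Ch^{-\delta+2\varepsilon_0}.
$$
In other words,
$$
\int_{I_0}|S(x+t)|^2\,d\mu(x)\leq Ch^{-\delta+2\varepsilon_0}\|f\|^2,\qquad
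|t|\leq2C_1h.
$$
Integrating in $t$ gives
$$
\int_\RR|S(x)|^2\,\mu\big(I_0\cap[x-2C_1h,x+2C_1h]\big)\,dx
\leq Ch^{1-\delta+2\varepsilon_0}\|f\|^2.
$$
For $x\in I_0\cap\Lambda(C_1h)$, the set in the integrand contains an interval of
radius $C_1h$ centered on $\Lambda$, so its measure is at least $A^{-1}h^\delta$.
Thus
$$
\|S\|_{L^2(I_0\cap\Lambda(C_1h))}^2\leq Ch^{1-2\delta+2\varepsilon_0}\|f\|^2
=Ch^{2\beta_0}\|f\|^2.\qedhere
$$
\end{proof}

\subsection{Proofs of Theorems~\ref{t:zeta} and~\ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $\varepsilon_0\leq\delta$, so $\beta_0\leq\frac12$. If $\beta_0>0$, then
Theorems~\ref{t:reduction} and~\ref{t:fup} give~\eqref{e:main} with $\beta_0$ in
place of $\beta$. For nonpositive exponents, \eqref{e:main} follows
from~\eqref{e:spectral}. It remains to check that the number $\beta$
in~\eqref{e:beta} is at most $\beta_0$ whenever it is positive.

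Since $\beta_E\leq\delta$, positivity of $\beta$ forces $\delta<\frac34$. If
$\delta\leq\frac14$, then
$$
\beta\leq\frac38\Big(\frac12-\delta\Big)+\frac1{64}\leq\frac12-\delta
\leq\beta_0.
$$
If $\frac14<\delta<\frac34$, then $32/(\delta(1-\delta))\leq171$ and
$(1-\delta)^{-28}\geq(4/3)^{28}>513$. Hence
$$
\log(1/\varepsilon_0)\leq171(2+\log\mathbf C)\leq513(1+\log^{14}\mathbf C)
\leq\log(1/\beta_E).
$$
So $\beta_E\leq\varepsilon_0$, and $0<\beta\leq\frac38\beta_0\leq\beta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zeta}]
For $\Im\lambda>1$ the product defining $Z_M$ converges absolutely and is
nonzero. By Theorem~\ref{t:main} and (R3), $Z_M$ has no zeros or poles with
$\Im\lambda\in[-\beta+\varepsilon,1]$ and $|\Re\lambda|>C_0$. What is left of
$\{\Im\lambda>-\beta+\varepsilon\}$ is a bounded set, in which a nonzero
meromorphic function has finitely many zeros and poles. The same argument applies
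with $\beta_0$ in place of $\beta$.
\end{proof}

\end{document}
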